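# A sharp Neumann isoperimetric inequality for convex domains under a critical integral Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Neumann isoperimetric inequality on bounded convex domains of a Riemannian $n$-manifold, with no boundary regularity and no pointwise curvature assumption. We assume only that an explicitly normalized $L^{n/2,1}$ Lorentz norm $\kappa$ of the Ricci deficit is less than $1$. The isoperimetric profile is then at least $(1-\kappa)^{n-1}$ times E. Milman's sharp profile. The threshold $1$ is optimal for every dimension, diameter and nonpositive reference curvature, even among closed manifolds. The space $L^{n/2,1}$ cannot be replaced by $L^{n/2,s}$ for any $s>1$.

## 1. Introduction

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$. A *convex domain* is a nonempty open set $\Omega\subset M$ in which any two points are joined by a minimizing geodesic of $M$ lying in $\Omega$. We assume $\operatorname{diam}\Omega\le d<\infty$, and we allow $\Omega=M$. The normalized Neumann isoperimetric constant is
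$$
\mathrm{IN}_n^*(\Omega)=\operatorname{vol}(\Omega)^{1/n}\sup_H\frac{\min\{\operatorname{vol}\Omega_1,\operatorname{vol}\Omega_2\}^{1-1/n}}{\operatorname{vol}_{n-1}(H)},
$$
where $H$ ranges over hypersurfaces dividing $\Omega$ into two parts $\Omega_1,\Omega_2$.

### Previous results

If $\operatorname{Ric}\ge-(n-1)K$ with $K\ge0$, Dai, Wei and Zhang [DWZ1] proved
$$\mathrm{IN}^*_n(\Omega)\le 40^ne^{11(n-1)\sqrt Kd}\,d.$$
They left open whether an estimate for convex domains holds under integral Ricci bounds.

Under a pointwise bound, the sharp isoperimetric profile is due to E. Milman [Mi]. The localization theorems of Klartag [Kl] and Cavalletti–Mondino [CM] give it without boundary regularity.

Under smallness of the Ricci deficit in $L^p$ with $p>n/2$, isoperimetric estimates are known in three settings:

- closed manifolds (Gallot [G1], Petersen–Sprouse [PS]);
- balls (Dai–Wei–Zhang [DWZ2]);
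- compact manifolds with $C^2$ convex boundary (Ramos Olivé–Seto–Tuerkoen [RST, Appendix A]).

These results do not reach the critical exponent $n/2$, and they do not identify the optimal smallness threshold. Carron and Rose [CR] obtain isoperimetric inequalities from hypotheses of a different kind, namely Kato-type conditions involving the heat kernel. Caputo, Nobili and Rossi [CNR] use localization to obtain volume, diameter and Dirichlet eigenvalue comparisons for $p>n/2$. They list isoperimetric comparison as a future direction.

### New results

Fix $K\ge0$. Let $\operatorname{sn}(t)=\sinh(\sqrt Kt)/\sqrt K$, with $\operatorname{sn}(t)=t$ if $K=0$, and let $\operatorname{cs}=\operatorname{sn}'$. Put
$$W(r)=\int_0^r\operatorname{sn}^{n-1}(t)\,dt,\qquad C(r)=\int_0^r\operatorname{cs}^{n-1}(t)\,dt.$$
Let $\rho\ge0$ be the smallest function such that $\operatorname{Ric}\ge-(n-1)(K+\rho)$. It is continuous. With $\mu=\operatorname{vol}|_\Omega/\operatorname{vol}(\Omega)$, define
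$$
\|\rho\|_{n/2,s}=\Big(\int_0^\infty\big(t\,\mu\{\rho>t\}^{2/n}\big)^s\frac{dt}t\Big)^{1/s},
\qquad
\kappa=\big((n-1)W(d)\big)^{2/n}\,\|\rho\|_{n/2,1}.
\tag{1}
$$
Thus $\kappa=0$ exactly when $\operatorname{Ric}\ge-(n-1)K$ on $\Omega$.

Let $I$ be Milman's model profile for dimension $n$, Ricci lower bound $-(n-1)K$ and diameter $d$; its definition is recalled in Section 3. Let $P(A;\Omega)$ denote the perimeter of $A$ in $\Omega$.

**Theorem 1.** *If $\kappa<1$, then every Borel set $A\subset\Omega$ satisfies*
$$
\frac{P(A;\Omega)}{\operatorname{vol}\Omega}\ \ge\ (1-\kappa)^{n-1}\,I(\mu(A)).
\tag{2}
$$
*Moreover,*
$$
\mathrm{IN}_n^*(\Omega)\ \le\ \frac{2^{1/n}}{(1-\kappa)^{n-1}}\int_0^{d/2}\cosh^{n-1}(\sqrt K\,t)\,dt .
\tag{3}
$$

At $\kappa=0$, inequality (2) is Milman's theorem, and the right side of (3) is at most $2^{1/n-1}e^{(n-1)\sqrt Kd/2}d$. The new content is the range $0<\kappa<1$, including the case of closed manifolds.

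For $p>n/2$, the bound $\mu\{\rho>t\}\le\min\{1,t^{-p}\|\rho\|_{L^p(\mu)}^p\}$ gives
$$\|\rho\|_{n/2,1}\le\frac{2p}{2p-n}\|\rho\|_{L^p(\mu)}.$$
So Theorem 1 covers every $p>n/2$, with explicit constants. The relative error in (2) is at most linear in the curvature norm, uniformly in $\mu(A)$. For surfaces, $\|\rho\|_{1,1}$ is simply the mean of $\rho$.

**Theorem 2 (optimality).** *Fix $n\ge2$, $K\ge0$ and $d>0$. Take $\Omega=M=S^n$, and take all suprema over smooth metrics of diameter $d$.*

*(a) $\sup\{\mathrm{IN}_n^*:\kappa=0\}=2^{1/n}C(d/2)$.*

*(b) $\sup\{\mathrm{IN}_n^*:\kappa<1\}=\infty$. Hence the condition $\kappa\le\eta$ implies a uniform bound if and only if $\eta<1$.*

*(c) If $K=0$ and $0<\eta<1$, then $\sup\{\mathrm{IN}_n^*:\kappa\le\eta\}\ge2^{1/n}\frac d2\big(1+\frac{n-1}{24}\eta\big)$.*

*(d) For all $1<s<\infty$ and $\eta>0$, $\sup\{\mathrm{IN}_n^*:\|\rho\|_{n/2,s}\le\eta\}=\infty$.*

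By (c), for $K=0$ the first-order loss $(n-1)\kappa$ in (3) has the correct order in both $\kappa$ and $n$. We do not claim that $(1-\kappa)^{n-1}$ is the best function of $\kappa$. Part (d) includes the failure of $L^{n/2}$ for $n\ge3$, a known phenomenon (compare [G1, Au]).

In Theorem 1 the curvature is averaged over $\Omega$, whereas in [DWZ2] it is averaged over ambient balls. With the latter reading, the question in [DWZ1] has a negative answer.

**Proposition 3.** *Let $n\ge2$, $1\le p<\infty$ and $\eta>0$. There are complete $n$-manifolds with*
$$\sup_{z\in M}\frac1{\operatorname{vol}B_1(z)}\int_{B_1(z)}|\operatorname{Ric}_-|^p\le\eta$$
*that contain convex domains of diameter at most $1$ with arbitrarily large $\mathrm{IN}_n^*$.*

The main new ingredient is the one-dimensional estimate of Section 2. We transfer it to $\Omega$ by Klartag's needle decomposition. The transfer loses nothing because $\kappa$ is a concave function of the measure.

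## 2. The one-dimensional estimate

A *model function* is a solution of $\ell''=K\ell$. Let $f>0$ and $\rho\ge0$ be functions on an interval of length at most $d$. Write $\mu_f$ for the probability measure proportional to $f^{n-1}dx$, and $\kappa[f,\rho]$ for the quantity (1) computed with $\mu_f$.

**Proposition 4.** *Let $0<L\le d$. Let $f\in C^2[0,L]$ be positive, let $\rho\ge0$ be continuous, and suppose $f''\le(K+\rho)f$. Then for each $c\in(0,L)$ there is a model function $\ell$ with*
$$\ell\ge f\ \text{ on }[0,L],\qquad f(c)\ge(1-\kappa[f,\rho])\,\ell(c).$$

*Proof.* The substitution $\xi=\operatorname{sn}(x)/\operatorname{cs}(x)$, $\tilde f(\xi)=f(x)/\operatorname{cs}(x)$ gives
$$\tilde f_{\xi\xi}=\operatorname{cs}^3\cdot(f''-Kf).\tag{4}$$
In particular, it turns model functions into affine functions.

**Step 1: choice of $\ell$ and normalization.** Let $\ell\ge f$ correspond to a supporting line, at $\xi(c)$, of the least concave majorant of $\tilde f$. If $\ell(c)=f(c)$, we are done. Otherwise there are $x_0<c<x_1$ in $[0,L]$ at which $f=\ell$.

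Let $\theta\in(0,1)$ be the minimum of $f/\ell$ on $[x_0,x_1]$, attained at $x_*\in(x_0,x_1)$. It suffices to prove $1-\theta\le\kappa[f,\rho]$.

After reflecting the interval if necessary, and multiplying $f$ and $\ell$ by one constant, we may assume
$$\frac{\ell(0)}{\operatorname{sn}(x_*)}\le\frac{\ell(L)}{\operatorname{sn}(L-x_*)}=1 .$$
Since $\operatorname{sn}$ is superadditive, $\ell(0)+\ell(L)\le\operatorname{sn}(L)$. We also have
$$\ell(x)=\frac{\ell(0)\operatorname{sn}(L-x)+\ell(L)\operatorname{sn}(x)}{\operatorname{sn}(L)}.$$
By the triangle inequality in $L^{n-1}$, the measure $\omega=f^{n-1}dx$ therefore satisfies
$$\omega([0,L])\le\int_0^L\ell^{n-1}\le W(d).\tag{5}$$

**Step 2: convexification.** On $[x_*,x_1]$, let $F$ correspond to the greatest convex minorant $\tilde F$ of $\tilde f$. Then $\theta\ell\le F\le f\le\ell$, and $F=f$ at both endpoints.

The function $\tilde F$ is affine on each component of $\{\tilde F<\tilde f\}$, and $\tilde F'=\tilde f'$ at interior contact points. So the increment of $\tilde F'$ over an interior interval is either zero or equal to the increment of $\tilde f'$ between the first and last contact points in that interval. Hence $\tilde F'$ is Lipschitz, and $\tilde F''=\tilde f''$ almost everywhere on the contact set. By (4),
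$$F''=(K+R)F\quad\text{a.e., where }0\le R\le\rho .$$
In particular, $F$ is convex. The inequalities $\theta\ell\le F\le f\le\ell$ give $F'(x_*)=\theta\ell'(x_*)$ and $F'(x_1)\ge\ell'(x_1)$.

Define
$$\sigma(x)=\frac{\operatorname{sn}(L-x)}{\operatorname{sn}(L-x_*)},\qquad m=F'\sigma-F\sigma'.$$
On $[x_*,x_1]$ we have $0\le\sigma\le1$. The Wronskian $\ell'\sigma-\ell\sigma'$ is constant, and evaluation at $L$ shows that it equals $1$. Therefore
$$m(x_*)=\theta,\qquad m(x_1)\ge1,\qquad m'=R\sigma F\ge0 .$$
Let $J=[x_*,x_2]$, where $x_2$ is the first point at which $m=1$. On $J$ define the measure
$$d\tau=2\sigma Fm\,dx,\qquad\text{so that}\qquad R\,d\tau=2mm'\,dx.\tag{6}$$

**Step 3: a sublevel estimate.** We claim that
$$\tau\{F\le s\}\le s^2\qquad\text{for all }s>0.\tag{7}$$
By convexity, $\{x\in J:F(x)\le s\}$ is an interval $[a,b]$, which we may assume nondegenerate.

Put $w=-(\sigma^2)'$. This function is nonnegative and nonincreasing, and
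$$2\sigma Fm=(\sigma^2F^2)'+2wF^2 .$$
On $[a,b]$, the convex function $F^2$ lies below the nondecreasing affine function with endpoint values $F(a)^2$ and $s^2$. Chebyshev's integral inequality for oppositely monotone functions gives
$$\int_a^b2wF^2\le\big(F(a)^2+s^2\big)\big(\sigma(a)^2-\sigma(b)^2\big).$$
Also $\int_a^b(\sigma^2F^2)'\le\sigma(b)^2s^2-\sigma(a)^2F(a)^2$. Adding the two bounds, we get
$$\tau([a,b])\le\sigma(a)^2s^2-\sigma(b)^2F(a)^2\le s^2,$$
which proves (7).

**Step 4: the Lorentz norm.** For $s>0$ and $0<z\le1$, set
$$\alpha(s)=(n-2)\int_{\min(s,1)}^1t^{n-4}dt,\qquad\phi(z)=z^{n-3}+\alpha(z).$$
The function $s\mapsto s^{n-2}/z+\alpha(s)$ has derivative $(n-2)s^{n-3}(1/z-\mathbf 1_{s<1}/s)$. It is therefore minimal at $s=z$, that is,
$$\phi(z)=\min_{s>0}\big(s^{n-2}/z+\alpha(s)\big).\tag{8}$$
It follows that $z\phi(z)$ is nondecreasing. By Fubini's theorem,
$$\int_0^12z\phi(z)\,dz=\frac2{n-1}+\frac{n-2}{n-1}=\frac n{n-1}.$$
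Together with (6), these two facts give
$$\int_J\phi(m)R\,d\tau=\int_\theta^12z\phi(z)\,dz\ge\frac n{n-1}(1-\theta).\tag{9}$$

Next, for $\lambda>0$, estimate (7) gives
$$\int_J\alpha(\lambda F)\,d\tau=(n-2)\int_0^1t^{n-4}\,\tau\{\lambda F\le t\}\,dt\le\frac{n-2}{n-1}\lambda^{-2}.$$
Let $E\subset J$ be measurable. Use (8) with $z=m$ and $s=\lambda F$, and recall that $\sigma\le1$ and $F\le f$. This gives
$$\int_E\phi(m)\,d\tau\le2\lambda^{n-2}\omega(E)+\frac{n-2}{n-1}\lambda^{-2}.$$
Choosing $\lambda^{-n}=(n-1)\omega(E)$, we obtain
$$\int_E\phi(m)\,d\tau\le\frac n{n-1}\big((n-1)\omega(E)\big)^{2/n}.$$
This also holds trivially when $\omega(E)=0$.

Take $E=\{R>t\}\cap J$ and integrate over $t>0$. By (9), the bound $R\le\rho$, and (5),
$$1-\theta\le(n-1)^{2/n}\int_0^\infty\omega\{\rho>t\}^{2/n}dt\le\kappa[f,\rho].\qquad\blacksquare$$

## 3. Proof of the profile inequality (2)

### The model profile

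For $V_1,V_2>0$, let $\Phi(V_1,V_2)$ be the infimum of $\ell(c)^{n-1}$ over all $0<c<L\le d$ and all model functions $\ell$ that are positive on $[0,L]$ and satisfy
$$\int_0^c\ell^{n-1}\ge V_1,\qquad\int_c^L\ell^{n-1}\ge V_2 .$$
Set $I(v)=\Phi(v,1-v)$ for $0<v<1$, and $I(0)=I(1)=0$.

By shortening the interval, one may require equality in both constraints. So $I$ is the infimum of the half-line profiles of the model densities $\ell^{n-1}$, which is the profile of [Mi, Theorem 1.2]. Allowing $L<d$ does not lower that infimum, since Milman's bound also applies to these weighted intervals. Our proofs use only the definition just given.

The function $\Phi$ is symmetric, homogeneous of degree one, and nondecreasing in each variable. Hence $I$ is continuous on $(0,1)$, $I(v)=I(1-v)$, and $I(v)/v$ is nonincreasing.

The last property gives $I(v+v')\le I(v)+I(v')$ when $v+v'\le1$. When $v+v'>1$, apply this to $1-v$ and $1-v'$. We conclude that *the $1$-periodic extension of $I$ is even and subadditive.*

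### Weighted intervals

For a Borel subset $A$ of an interval, let $P_f(A)$ be the total variation of $\mathbf 1_A$ in the interior, with weight $f^{n-1}$. If it is finite, then $A$ is, up to a null set, a locally finite union of intervals. In that case $P_f(A)=\sum f(c)^{n-1}$, summed over the interior jump points $c$.

**Lemma 5.** *Let $L\le d$. Let $f\in C^2(0,L)$ be positive with $f^{n-1}$ integrable. Suppose $f''\le(K+\rho)f$, where $\rho\ge0$ is continuous. Then for every Borel set $A\subset(0,L)$,*
$$\frac{P_f(A)}{\int_0^Lf^{n-1}}\ge(1-\kappa[f,\rho])_+^{n-1}\,I(\mu_f(A)).$$

*Proof.* We may assume $\int f^{n-1}=1$, $P_f(A)<\infty$ and $0<\mu_f(A)<1$.

First suppose that the hypotheses hold on the closed interval $[0,L]$. Then $A$ has finitely many jump points $c_i$. Put $v_i=\mu_f([0,c_i])$. The model function that Proposition 4 provides at $c_i$ is admissible for $\Phi(v_i,1-v_i)$, so
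$$f(c_i)^{n-1}\ge(1-\kappa[f,\rho])_+^{n-1}I(v_i).$$
Since $\mu_f(A)\equiv\sum\pm v_i\pmod 1$, subadditivity gives the claim.

In general, apply this case on compact intervals $J\subset(0,L)$. We have $\kappa[f|_J,\rho]\le\mu_f(J)^{-2/n}\kappa[f,\rho]$. Let $J$ increase to $(0,L)$ and use the continuity of $I$. $\blacksquare$

### Needles

We use the following result.

**Localization theorem** ([Kl, Theorems 1.4 and 1.5]). *Let $X$ be a Riemannian $n$-manifold, not necessarily complete, in which any two points are joined by a minimizing geodesic. Suppose $\operatorname{Ric}\ge-(n-1)k$ for a constant $k$. Let $u$ be $1$-Lipschitz, and let $S$ be the set of interior points of minimizing geodesics along which $u$ has slope one.*

*(i) The relation $|u(x)-u(y)|=\operatorname{dist}(x,y)$ partitions $S$ into open minimizing geodesics, called rays. The quotient map is measurable, and $\operatorname{vol}|_S$ disintegrates over the rays. On almost every ray, the conditional measure has arclength density $f^{n-1}$, where $f$ is smooth and positive and $f''\le kf$.*

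*(ii) Suppose $X$ is bounded, $\psi$ is integrable and $\int_X\psi=0$. Then $u$ can be chosen so that $\psi=0$ almost everywhere outside $S$, and $\psi$ has integral zero for almost every conditional measure.*

We need a version with variable curvature bound. Such versions are known (see [CNR, Section 3]); we derive ours from the statement above.

**Lemma 6.** *Let $A\subset\Omega$ be Borel with $v=\mu(A)\in(0,1)$. There is a disintegration $\mu=\int\mu_q\,d\nu(q)$, with $\nu$ and the $\mu_q$ probability measures, such that for almost every $q$:*

- *$\mu_q(A)=v$;*
- *$\mu_q$ is the image of $f_q^{n-1}dx$ under a unit-speed geodesic $\gamma_q:(0,L_q)\to\Omega$ with $L_q\le d$;*
- *$f_q$ is smooth and positive, and $f_q''\le(K+\rho\circ\gamma_q)f_q$.*

*Proof.* Since $\overline\Omega$ is compact, the localization theorem applies with $X=\Omega$, $k=K+\sup_\Omega\rho$ and $\psi=\mathbf 1_A-v$. As $\psi$ never vanishes, $S$ has full measure. Normalizing the conditional measures gives everything except the last inequality.

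Take a countable base of $\Omega$ consisting of strongly convex balls $U$. The rays of $u|_U$ are exactly the nonempty intersections with $U$ of the rays of $u$. Apply (i) to $U$ and $u|_U$, with $k=K+\sup_U\rho$.

After normalization, the resulting conditional measures agree almost everywhere with $\mu_q|_U/\mu_q(U)$. Indeed, evaluated on a Borel set $B\subset U$, both give the conditional expectation of $\mathbf 1_B$ with respect to the $\sigma$-algebra of measurable unions of rays of $u|_U$. It then suffices to let $B$ run through a countable generating algebra.

Thus, for almost every $q$ and every $U$ in the base, $f_q''\le(K+\sup_U\rho)f_q$ on $\gamma_q^{-1}(U)$. The continuity of $\rho$ finishes the proof. $\blacksquare$

### Proof of (2)

We may assume $P(A;\Omega)<\infty$ and $v=\mu(A)\in(0,1)$. By the standard smooth approximation of BV functions, there are $u_j\in C^\infty(\Omega)$ with
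$$\sum_j\|u_j-\mathbf 1_A\|_{L^1(\mu)}<\infty,\qquad\int|\nabla u_j|\,d\mu\to\frac{P(A;\Omega)}{\operatorname{vol}\Omega}.$$
Take the disintegration of Lemma 6. Then $u_j\to\mathbf 1_A$ in $L^1(\mu_q)$ for almost every $q$.

Put $\kappa_q=\kappa[f_q,\rho\circ\gamma_q]$. Fatou's lemma, lower semicontinuity of the weighted variation, and Lemma 5 give
$$\frac{P(A;\Omega)}{\operatorname{vol}\Omega}\ge\int P_{f_q}(\gamma_q^{-1}A)\,d\nu\ge I(v)\int(1-\kappa_q)_+^{n-1}d\nu .$$
Since $2/n\le1$, Jensen's inequality gives $\int\mu_q\{\rho>t\}^{2/n}d\nu\le\mu\{\rho>t\}^{2/n}$ for each $t$. Integrating in $t$, we obtain $\int\kappa_q\,d\nu\le\kappa$.

The function $z\mapsto(1-z)_+^{n-1}$ is convex and nonincreasing. A second application of Jensen's inequality proves (2). $\blacksquare$

## 4. Proof of the explicit bound (3)

If $H$ divides $\Omega$ into $\Omega_1$ and $\Omega_2$, then $P(\Omega_1;\Omega)\le\operatorname{vol}_{n-1}(H)$. So (3) follows from (2) and the next lemma.

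**Lemma 7.** $\displaystyle I(v)\ge\frac{\min(v,1-v)^{1-1/n}}{2^{1/n}\,C(d/2)}$.

*Proof.* Fix a positive model function $\ell$ on $[0,L]$. For $0\le x_0\le c\le x_1\le L$, put
$$V_1=\int_{x_0}^c\ell^{n-1},\qquad V_2=\int_c^{x_1}\ell^{n-1},\qquad V=V_1+V_2,\qquad r=\frac{x_1-x_0}2 .$$
By symmetry, it suffices to prove that
$$G:=\frac{V_1^{1-1/n}(V/2)^{1/n}}{\ell(c)^{n-1}}\le C(r)\qquad\text{whenever }V_1\le V_2.\tag{10}$$
The case $K=0$ follows by letting $K\downarrow0$, so by scaling we assume $K=1$. When examining a given triple, we translate and normalize so that $c=0$, $\ell(0)=1$, $x_0=-a$ and $x_1=b$. Then $\ell=\cosh+h\sinh$ for some $h\in\mathbb R$.

**Step 1: if $V_1\le V_2$, then $V_1\le C(r)$.** This is the one-dimensional form of Gallot's bound for the Cheeger constant [G2].

For $0\le t\le V_1$, let $[z-y,z+y]$ be the interval that has $\ell^{n-1}$-mass $t$ on each side of $0$. We have $\ell(z+x)-\ell(z-x)=2\ell'(z)\sinh x$. The median $0$ lies in the heavier half of the interval, so $-z\ell'(z)\ge0$. Convexity of $\ell$ then gives $\ell(z)\le\ell(0)=1$. Hence
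$$\ell(z-y)\ell(z+y)=\ell(z)^2\cosh^2y-\ell'(z)^2\sinh^2y\le\cosh^2y .$$
By the arithmetic–geometric mean inequality,
$$\frac{dy}{dt}=\frac{\ell(z-y)^{1-n}+\ell(z+y)^{1-n}}2\ge\cosh^{1-n}y .$$
Thus $t\le C(y(t))\le C(r)$. In particular, (10) holds when $V_1=V_2$.

**Step 2: an extremal triple.** Suppose (10) fails. Choose a triple maximizing $G-C(r)$ on the compact set where $V_1\le V_2$. By Step 1, $0<V_1<V_2$ at this triple. We may therefore move $c$ in either direction, and we may move $x_1$ to the left. These variations give
$$nhV_1=1,\qquad\frac{G\,\ell(b)^{n-1}}{nV}\ge\frac12\cosh^{n-1}r .$$
Raising the second relation to the power $n/(n-1)$ yields
$$\ell(b)^n\,\frac{V_1}V\ge\frac12n^{n/(n-1)}\cosh^nr.$$
Since $\ell'$ is increasing,
$$\ell(b)^n=nhV_1+n\int_0^b\ell'\ell^{n-1}\le n\ell'(b)V .$$
Consequently,
$$Q:=\cosh b+nV_1\sinh b=nV_1\ell'(b)\ge\tfrac12n^{n/(n-1)}\cosh^nr.\tag{11}$$
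We show that (11) is impossible.

**Step 3: the case $n=2$.** Here $V_1=\sinh a-h(\cosh a-1)$ and $2hV_1=1$. Solving the resulting quadratic gives $2V_1=\sinh a\pm(\cosh a-1)\le e^a-1$. Thus
$$Q\le e^{-b}+e^a\sinh b<1+\cosh(a+b)=2\cosh^2r,$$
contradicting (11).

**Step 4: the case $n\ge3$.** We first show that
$$Q\le\cosh^2r+nC(r)\sinh r.\tag{12}$$
If $b\le r$, this follows from Step 1. Otherwise $a<r$. Put $\beta=C(r)/\sinh r\ge1$. Since $h>0$ and $C/\sinh$ is nondecreasing, $V_1\le C(a)\le\beta\sinh a$. Hence
$$Q\le\cosh 2r+(n\beta-1)\sinh a\sinh b\le\cosh2r+(n\beta-1)\sinh^2r,$$
which is (12).

Write $Y=\cosh r$. If $n=3$, then $C(r)=\frac12(r+Y\sinh r)\le\frac12(1+Y)\sinh r$. Therefore
$$Q\le Y^2+\tfrac32(1+Y)(Y^2-1)=\tfrac52Y^3-\Big[Y(Y-1)(Y-\tfrac32)+\tfrac32\Big]<\tfrac52Y^3 .$$
This contradicts (11), because $5<3^{3/2}$.

If $n\ge4$, put $s=\sinh^2r$. Then
$$C(r)\sinh r\le Y^{n-4}\sinh r\int_0^r\cosh^3=Y^{n-4}\big(s+\tfrac13s^2\big)\le\tfrac38Y^n,$$
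where the last inequality is equivalent to $(s-3)^2\ge0$. So $Q\le(1+\frac{3n}8)Y^n\le\frac{n+1}2Y^n$. This contradicts (11), because $n^{n/(n-1)}>n+\log n>n+1$. $\blacksquare$

The proof of Theorem 1 is complete.

## 5. Optimality

As is customary for sharpness questions of this kind (compare [G1, Mi]), we realize one-dimensional densities by thin warped products.

Fix a smooth, concave, nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge\frac32$. It satisfies
$$0\le\chi-s\chi'\le\min\{\chi,\tfrac32(1-\chi')\}.\tag{13}$$

**Lemma 8.** *Let $f>0$ be smooth on $[0,d]$, with $f''\le kf$ for a function $k\ge0$. There are smooth metrics $g_\varepsilon$ on $S^n$ of diameter $d$ with the following properties as $\varepsilon\to0$.*

*(i) $\mu\{\rho>t\}\le(1+o(1))\,\mu_f\{k-K>t\}$, uniformly in $t>0$.*

*(ii) For each $c\in(0,d)$,*
$$\liminf\mathrm{IN}_n^*(g_\varepsilon)\ge N(f,c):=\frac{\min\{\int_0^cf^{n-1},\int_c^df^{n-1}\}^{1-1/n}\big(\int_0^df^{n-1}\big)^{1/n}}{f(c)^{n-1}}.$$

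*Proof.* Set
$$g_\varepsilon=dx^2+w^2g_{S^{n-1}},\qquad w=\varepsilon f\chi(s),\qquad s=\frac{\min(x,d-x)}{\varepsilon f}.$$
Near the endpoints, $w=\min(x,d-x)$. Outside $O(\varepsilon)$-neighbourhoods of the endpoints, $w=\varepsilon f$. So for small $\varepsilon$ this is a smooth metric on $S^n$. Its diameter is $d$: the poles are at distance $d$, and any two points are joined through one of the poles by a path of length at most $d$.

For $x<d/2$,
$$w'=\chi'+\varepsilon f'(\chi-s\chi'),\qquad w''=\varepsilon f''(\chi-s\chi')+\varepsilon f\chi''\,(s')^2 .$$
By (13), $|w'|\le1$ and $w''\le kw$ for small $\varepsilon$. The same holds on the other half.

The Ricci eigenvalues are
$$-(n-1)\frac{w''}w\qquad\text{and}\qquad-\frac{w''}w+(n-2)\frac{1-w'^2}{w^2}.$$
Thus $\operatorname{Ric}\ge-(n-1)k(x)$, and so $\rho\le(k-K)_+$. Since $w/\varepsilon\le f$ and $w/\varepsilon\to f$ on $(0,d)$, (i) follows. Testing with $H=\{x=c\}$ gives (ii). $\blacksquare$

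### Proof of Theorem 2

**(a)** Apply Lemma 8 with $f=\operatorname{cs}(x-d/2)$, $k=K$ and $c=d/2$. Then $\kappa=0$ and $N(f,c)=2^{1/n}C(d/2)$. The reverse inequality is (3).

**(b)** Fix $T>1$. For large $\Lambda$, put $\delta=T/\Lambda$ and
$$f(x)=\begin{cases}e^{\Lambda(x-\delta)},&0\le x\le\delta,\\ \operatorname{cs}(x-\delta)+\Lambda\operatorname{sn}(x-\delta),&\delta\le x\le d.\end{cases}$$
This $C^1$ function solves $f''=kf$, where $k=\Lambda^2$ on $[0,\delta]$ and $k=K$ on $(\delta,d]$. We have
$$\int_0^\delta f^{n-1}=\frac{1-e^{-(n-1)T}}{(n-1)\Lambda},\qquad\int_\delta^df^{n-1}\ge\Lambda^{n-1}W(d-\delta).$$
Hence, for $\Lambda$ sufficiently large,
$$\kappa[f,\Lambda^2\mathbf 1_{[0,\delta]}]\le\Big(\big(1-e^{-(n-1)T}\big)\frac{W(d)}{W(d-\delta)}\Big)^{2/n}<1 .$$
Take $c=1/\Lambda$. Then $\int_0^cf^{n-1}\ge e^{-(n-1)T}/\Lambda$ and $f(c)=e^{1-T}$. So for large $\Lambda$,
$$N(f,c)\ge e^{(n-1)(T/n-1)}\,W(d/2)^{1/n}.$$

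Choose smooth functions $0\le k_j\le k$ converging to $k$ in $L^1$. The solutions of $f_j''=k_jf_j$ with the same initial data as $f$ are smooth and positive, and they converge uniformly to $f$. Applying Lemma 8 to $f_j$ for large $j$ gives metrics with $\kappa<1$ and $\mathrm{IN}_n^*\ge N(f,c)/2$. Now let $T\to\infty$.

**(c)** Take $f=\cosh(\sqrt\eta\,(x-d/2)/d)$, $k=\eta/d^2$ and $c=d/2$. Then $\rho\le\eta/d^2$, so $\kappa\le\eta$. Moreover,
$$N(f,c)\ge2^{1/n}\int_0^{d/2}\Big(1+\frac{(n-1)\eta x^2}{2d^2}\Big)dx=2^{1/n}\,\frac d2\Big(1+\frac{n-1}{24}\eta\Big).$$

**(d)** For small $\gamma,\delta>0$, take $f=(x+\delta)^{1+\gamma}$ and $k=2\gamma(x+\delta)^{-2}$. Put $\beta=(n-1)\gamma$. With implied constants depending only on $n,d,s$,
$$\mu_f\{k>t\}\lesssim\min\{1,(\gamma/t)^{(n+\beta)/2}\}.$$
The metrics of Lemma 8 therefore satisfy
$$\|\rho\|_{n/2,s}^s\lesssim\gamma^s+\gamma^s\int_\gamma^\infty(\gamma/t)^{s\beta/n}\frac{dt}t\lesssim\gamma^{s-1},$$
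uniformly in $\delta$. On the other hand, $N(f,\delta)\gtrsim\delta^{-\beta/n}$. Fix $\gamma$ small and let $\delta\to0$. $\blacksquare$

### Proof of Proposition 3

Fix a large $\Lambda$, and let $0<\delta<1/\Lambda$. On $\mathbb R^2\times\mathbb R^{n-2}$, consider the complete metric
$$g=\varphi(y)^2dx^2+dy^2+g_{\mathbb R^{n-2}},\qquad\varphi(y)=\cosh\big(\Lambda\delta\,\chi(|y|/\delta)\big).$$
We have $1\le\varphi\le2$ and $\varphi''\le\Lambda^2\varphi$, and $g$ is flat for $|y|\ge3\delta/2$. So the mean of $|\operatorname{Ric}_-|^p$ over any unit ball is $O(\Lambda^{2p}\delta)$. Choose $\delta$ so that this mean is at most $\eta$.

The strip $|y|\le\delta/2$ in the first factor is a tube about a geodesic in the hyperbolic plane of curvature $-\Lambda^2$, written in Fermi coordinates. In both surfaces, truncating $y$ strictly shortens any curve that joins two points of the strip and leaves it. Hence the minimizing geodesics between points of the strip are the hyperbolic ones.

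For small $\varepsilon$, the set
$$D=\{|x|<\tfrac14,\ |\tanh\Lambda y|<\varepsilon\cosh\Lambda x\}$$
lies in the strip. It is an intersection of four hyperbolic half-planes, so it is convex. Thus $\Omega=D\times(0,\varepsilon)^{n-2}$ is convex, and its diameter is at most $1$ for small $\varepsilon$. Cutting along $\{x=0\}$ gives
$$\liminf_{\varepsilon\to0}\mathrm{IN}_n^*(\Omega)\ge2^{1/n}\,\frac{\sinh(\Lambda/4)}\Lambda,$$
which tends to infinity with $\Lambda$. $\blacksquare$

## References

[Au] E. Aubry, *Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature*, Ann. Sci. École Norm. Sup. 40 (2007).

[CNR] E. Caputo, F. Nobili, T. Rossi, *Comparison estimates on nonsmooth spaces with integrable Ricci lower bounds via localization*, arXiv:2509.22514.

[CR] G. Carron, C. Rose, *Geometric and spectral estimates based on spectral Ricci curvature assumptions*, arXiv:1808.06965.

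[CM] F. Cavalletti, A. Mondino, *Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds*, Invent. Math. 208 (2017).

[DWZ1] X. Dai, G. Wei, Z. Zhang, *Neumann isoperimetric constant estimate for convex domains*, Proc. Amer. Math. Soc. 146 (2018), 3509–3514.

[DWZ2] X. Dai, G. Wei, Z. Zhang, *Local Sobolev constant estimate for integral Ricci curvature bounds*, Adv. Math. 325 (2018), 1–33.

[G1] S. Gallot, *Isoperimetric inequalities based on integral norms of Ricci curvature*, Astérisque 157–158 (1988), 191–216.

[G2] S. Gallot, *Inégalités isopérimétriques et analytiques sur les variétés riemanniennes*, Astérisque 163–164 (1988).

[Kl] B. Klartag, *Needle decompositions in Riemannian geometry*, Mem. Amer. Math. Soc. 249 (2017); arXiv:1408.6322.

[Mi] E. Milman, *Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition*, J. Eur. Math. Soc. 17 (2015); arXiv:1108.4609.

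[PS] P. Petersen, C. Sprouse, *Integral curvature bounds, distance estimates and applications*, J. Differential Geom. 50 (1998).

[RST] X. Ramos Olivé, S. Seto, M. Tuerkoen, *Sharp spectral gap estimates on manifolds under integral Ricci curvature bounds*, arXiv:2510.27083.
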